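\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\arch}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Albert--Bouvel theorem on Wilf-equivalence for Catalan structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert and Bouvel gave four rules for modifying a non-crossing matching without changing the number of non-crossing matchings of each size that avoid it. We give a short, self-contained proof of their theorem. Two of the rules follow from a product formula, which holds once patterns are sought in all words of brackets, balanced or not. The other two follow from a single associative operation on generating functions. No bijection between avoidance classes has to be constructed, and no computer algebra is needed.
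\end{abstract}

\section{Introduction}

Non-crossing matchings (or arch systems), Dyck paths, plane forests and 231-avoiding permutations are four descriptions of one partially ordered set, in which a structure lies above those obtained from it by deletion. Two structures are Wilf-equivalent if, in every size, equally many structures avoid the one as avoid the other. Albert and Bouvel~\cite{AB} defined an equivalence relation $\sim$ by four local rules, and their main theorem says that it implies Wilf-equivalence. By counting the classes of $\sim$ they deduced that the number of Wilf-equivalence classes has exponential growth rate at most about $2.5$, against $4$ for the structures themselves.

Their proof takes the rules one at a time.\footnote{Our comparisons and numbered references are to the arXiv version of~\cite{AB}.} For each of the first three they construct a bijection. The most delicate of these exchanges two adjacent parts of the pattern, and must keep track of three families of arches and of all the intervals between their endpoints. For the fourth rule they use a further, recursive, bijection in the degenerate cases. In the general case they solve a system of four equations by computer and observe that the solution is symmetric. This suggests the question:
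\begin{quote}
\emph{Can one compute with generating functions in such a way that the rules become instances of the commutative and associative laws?}
\end{quote}
We show that one can, and so obtain the whole theorem. The main step is to allow unmatched brackets. An arbitrary word of brackets can be cut anywhere, so concatenating patterns amounts to multiplying generating functions, and the order of the factors is irrelevant. One subtraction then recovers the count of balanced words. The fourth rule turns out to be the associativity of the operation $(x+y-xy)/(1-txy)$.

The ingredients all have precedents. Cutting a word at the first completed occurrence of a pattern is a standard device. It is used by Kitaev and Mansour~\cite{KM} and, closest to our purpose, by Albert, Jel\'inek and Opler~\cite[Section 3]{AJO}, whose argument we follow in Proposition~\ref{pr:product}. Their letters are indecomposable structures, and their formula requires that no letter contain the concatenation of the two pattern letters adjacent to the cut. That condition never holds for arch systems, which is why our letters are single brackets. The subtraction uses the move on unmatched brackets of Greene and Kleitman~\cite{GK}. Leftmost occurrences, and the fact that an indecomposable pattern cannot straddle an unmatched endpoint, are already central in~\cite{AB}. Proposition~\ref{pr:twoAtoms} is a solved form of the first two cases of a recurrence of Mansour and Vainshtein~\cite{MV}, which also supplies the equations used in~\cite{AB}. What we add is the passage to unbalanced words and the use of associativity. None of the cited results is assumed.

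Section~\ref{sec:words} fixes the terminology. Section~\ref{sec:counting} contains three short counting arguments, and Section~\ref{sec:theorem} states the theorem and deduces it from them. We close with some open problems.

\section{Arch systems, Dyck words, and arbitrary words}
\label{sec:words}

A \emph{word} is a finite sequence of the letters $u$ and $d$, which we regard as opening and closing brackets. It is a \emph{Dyck word} if it has equally many of each, and no prefix has more $d$'s than $u$'s. In any word we match brackets as usual: a $u$ and a later $d$ form an \emph{arch} if the letters strictly between them form a Dyck word. Arches neither cross nor share endpoints. The definition does not refer to anything outside the arch, so the arches of a factor of $w$ are exactly the arches of $w$ with both ends in that factor.

The Dyck words are the words with no unmatched letter, and we identify them with \emph{arch systems}. The \emph{size} of an arch system is its number of arches. We write $AB$ for concatenation, $\varepsilon$ for the empty system, and $\arch{A}$ for $uAd$, the system $A$ covered by one new arch. Systems of the form $\arch{A}$ are called \emph{atoms}, and every arch system factors uniquely into atoms.

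\begin{definition}
A word \emph{contains} the arch system $A$ if some set of its arches forms a copy of $A$ when all other letters are erased. Otherwise it \emph{avoids} $A$. The set of arch systems avoiding $A$ is denoted $\Av(A)$, and its generating function by size is $F_A = F_A(t)$. When $F_A = F_B$ we write $\Av(A) \simeq \Av(B)$ and call these classes \emph{Wilf-equivalent}.
\end{definition}

On arch systems this is the containment relation of~\cite{AB}. Every word contains $\varepsilon$, so $F_\varepsilon = 0$.

\begin{observation}
\label{ob:factorisation}
Every word has a unique factorisation
\[
X_0 \, (d X_1) \cdots (d X_i) \, (u X_{i+1}) \cdots (u X_{i+j})
\]
with $i, j \geq 0$ and each $X_k$ an arch system. The word contains $A$ if and only if $X_0 X_1 \cdots X_{i+j}$ does.
\end{observation}

Indeed, no unmatched letter lies under an arch, so the unmatched letters cut the word into arch systems. Among these letters a $u$ cannot be followed next by a $d$, as the two would form an arch. Conversely, in a word of the form above the letters of each $X_k$ are matched among themselves, and the remaining letters are unmatched because their $d$'s precede their $u$'s. We call $(i,j)$ the \emph{type} of the word.

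\section{Words containing and avoiding arch systems}
\label{sec:counting}

\subsection{Counting all words}

Let $G_A = G_A(p,q)$ be the generating function of \emph{all} words containing $A$, where the commuting variables $p$ and $q$ mark the letters $u$ and $d$. In particular $G_\varepsilon = 1/(1-p-q)$.

\begin{proposition}
\label{pr:product}
For all arch systems $A$ and $B$,
\[
G_{AB} = (1-p-q) \, G_A \, G_B .
\]
\end{proposition}

\begin{proof}
Call a word \emph{minimal} if it contains $A$ but none of its proper prefixes does, and let $T$ be the generating function of minimal words. A word containing $A$ factors uniquely as $vw$ with $v$ minimal. If $w$ contains $B$, then $vw$ contains $AB$. Conversely, in an occurrence of $AB$ in $vw$ the copy of $A$ cannot lie in a proper prefix of $v$, so the copy of $B$ lies in $w$. Hence $G_{AB} = T G_B$. Taking $B = \varepsilon$ gives $T = (1-p-q) G_A$.
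\end{proof}

\begin{proposition}
\label{pr:transfer}
For any arch system $A$, the series $G_A$ determines $F_A$. Conversely, if $a$ is an atom or empty, then $F_a$ determines $G_a$.
\end{proposition}

\begin{proof}
The words of weight $p^n q^n$ that are not arch systems are the words of length $2n$ and type $(i,i)$ for some $i \geq 1$. The words of weight $p^{n+1} q^{n-1}$ are those of length $2n$ and type $(i-1,i+1)$ for some $i \geq 1$. By Observation~\ref{ob:factorisation}, changing the last unmatched $d$ to $u$ is a bijection from the first set to the second. It leaves the $X_k$ unchanged, and so does not affect whether $A$ is contained. The number of arch systems of size $n$ containing $A$ is therefore
\[
[p^n q^n] \, G_A - [p^{n+1} q^{n-1}] \, G_A ,
\]
and this determines $F_A$.

An occurrence of an atom lies within its own outer arch, and hence within a single $X_k$. So a word avoids $a$ if and only if every $X_k$ does, and this is trivially true for $a = \varepsilon$ as well. Thus
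\[
G_a = \frac{1}{1-p-q} - \sum_{i,j \geq 0} q^i p^j \, F_a(pq)^{i+j+1} . \qedhere
\]
\end{proof}

\subsection{Avoiding one or two atoms}

For formal power series $x$ and $y$ in $t$, put
\[
x \boxplus y = \frac{x+y-xy}{1-txy} .
\]
This is again a power series, since the denominator has constant term $1$. The operation is commutative and has identity $0$. It is also associative, because
\[
(x \boxplus y) \boxplus z = \frac{x+y+z-xy-yz-zx+(1-t)xyz}{1-t(xy+yz+zx-xyz)}
\]
is symmetric in $x$, $y$ and $z$. (This relative of the addition formula for the tangent is an instance of the hyperbolic formal group law; see for example~\cite{LZ}.)

\begin{proposition}
\label{pr:twoAtoms}
If $A$ is an arch system, and each of $a$ and $b$ is an atom or empty, then
\[
F_{\arch{A}} = 1 \boxplus F_A \qquad \text{and} \qquad F_{ab} = F_a \boxplus F_b .
\]
\end{proposition}

\begin{proof}
An arch system avoids $\arch{A}$ exactly when it is a sequence of atoms $\arch{Z}$ with each $Z$ avoiding $A$. So $F_{\arch{A}} = 1/(1-tF_A) = 1 \boxplus F_A$.

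The second formula holds when $a$ or $b$ is empty, as $F_\varepsilon = 0$. Otherwise write $a = \arch{A}$. An arch system containing $a$ factors uniquely as $X \arch{Z} Y$, where $\arch{Z}$ is the first of its atoms to contain $a$; that is, $X$ avoids $a$ and $Z$ contains $A$. This system avoids $ab$ if and only if $Z$ avoids $ab$ and $Y$ avoids $b$. These conditions are clearly necessary. If they hold, then in an occurrence of $ab$ the copy of $a$ is not in $X$ and the copy of $b$ is not in $Y$, so both are in $\arch{Z}$. Since they lie side by side neither uses the outer arch, so $Z$ contains $ab$, a contradiction.

As $\Av(A) \subseteq \Av(ab)$, the choices for $Z$ are counted by $F_{ab} - F_A$. Adding the systems that avoid $a$, and using $t F_A F_a = F_a - 1$, we get
\[
F_{ab} = F_a + F_a \, t (F_{ab} - F_A) \, F_b = F_a + F_b - F_a F_b + t F_a F_b F_{ab} .
\]
Hence $F_{ab} = F_a \boxplus F_b$.
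\end{proof}

\section{The four rules and Wilf-equivalence}
\label{sec:theorem}

The following are Definition 7 and Theorem 8 of~\cite{AB}.

\begin{definition}
Let $\sim$ be the smallest equivalence relation on arch systems such that
\begin{align}
\label{eq:cover} & A \sim B \implies \arch{A} \sim \arch{B}, \\
\label{eq:substitute} & a \sim b \implies PaQ \sim PbQ, \\
\label{eq:commute} & PabQ \sim PbaQ, \\
\label{eq:rotate} & a \arch{bc} \sim \arch{ab} c,
\end{align}
whenever $A$, $B$, $P$, $Q$ are arch systems and each of $a$, $b$, $c$ is an atom or empty.
\end{definition}

\begin{theorem}[Albert and Bouvel]
\label{th:main}
For all arch systems $A$ and $B$, the relation $A \sim B$ implies $\Av(A) \simeq \Av(B)$.
\end{theorem}

The condition $F_A = F_B$ defines an equivalence relation on arch systems. By the minimality of $\sim$, we need only check that this relation obeys the four rules.

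\begin{proof}[Proof of case (\ref{eq:cover})]
If $F_A = F_B$, then Proposition~\ref{pr:twoAtoms} gives $F_{\arch{A}} = F_{\arch{B}}$.
\end{proof}

\begin{proof}[Proof of cases (\ref{eq:substitute}) and (\ref{eq:commute})]
By Proposition~\ref{pr:product},
\[
G_{PaQ} = (1-p-q)^2 \, G_P G_a G_Q , \qquad
G_{PabQ} = (1-p-q)^3 \, G_P G_a G_b G_Q .
\]
If $F_a = F_b$, then $G_a = G_b$ by Proposition~\ref{pr:transfer}, so the first formula gives $G_{PaQ} = G_{PbQ}$. For any $a$ and $b$, the second gives $G_{PabQ} = G_{PbaQ}$. In both cases Proposition~\ref{pr:transfer} shows that the corresponding series $F$ are equal.
\end{proof}

\begin{proof}[Proof of case (\ref{eq:rotate})]
Since $\arch{bc}$ and $\arch{ab}$ are atoms, and $\boxplus$ is commutative and associative, Proposition~\ref{pr:twoAtoms} gives
\[
F_{a \arch{bc}} = F_a \boxplus \bigl( 1 \boxplus (F_b \boxplus F_c) \bigr)
= \bigl( 1 \boxplus (F_a \boxplus F_b) \bigr) \boxplus F_c = F_{\arch{ab} c} . \qedhere
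\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
Writing $x$, $y$, $z$ for $F_a$, $F_b$, $F_c$, the common value in case (\ref{eq:rotate}) is
\[
1 \boxplus x \boxplus y \boxplus z = \frac{1-t(xy+yz+zx-xyz)}{1-t(x+y+z)+t^2xyz} .
\]
This is the symmetric expression found by computer in~\cite{AB}. The arXiv version prints $txyz$ for the last term of the denominator, a misprint that does not affect the symmetry.
\end{remark}

\section{Conclusions and open problems}

The equivalences of Theorem~\ref{th:main} come from two commutative operations. Multiplication of the series $G$ handles any number of atoms, and accounts for the freedom to permute them and to replace them by equivalent atoms. The operation $\boxplus$ handles at most two atoms, but it also describes the addition of a covering arch, and this accounts for rule (\ref{eq:rotate}).

Our argument counts the avoidance classes without exhibiting bijections between them. The explicit maps of~\cite{AB}, which cover all but the general case of rule (\ref{eq:rotate}), therefore keep their own interest, and we do not settle the problem posed there of finding a direct bijection for that case. Nor do we address the conjecture of Albert and Bouvel that the converse of Theorem~\ref{th:main} holds.

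\end{document}
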